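\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\Xh}{\widehat X}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Un-topology without order continuity]
{Unbounded Norm Topology\\ without Order Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kandi\'c, Marabeh, and Troitsky determined when the un-topology of
  an order continuous Banach lattice is locally convex, complete, or
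  complete on the unit ball. We solve these problems for every Banach
  lattice $X$. Un-topology is locally convex iff it is the topology of
  uniform convergence on weak*-compact sets of non-zero real lattice
  homomorphisms. The unit ball is un-complete iff $X$ is a projection
  band in every Banach lattice containing it as a closed ideal. The
  whole space is un-complete iff, in addition, for every normalized
  disjoint positive sequence $(x_n)$ some series $\sum x_n\wedge u$
  with $u\in X_+$ diverges. This does not force a strong unit: weak
  $L_p$ is un-complete, and every Banach lattice embeds into a
  un-complete one. We also prove that un-compact sets are Eberlein
  compact and that un-compactness is always equivalent to sequential
  un-compactness.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $X$ be a real Banach lattice with closed unit ball $B_X$. The
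\term{un-topology} on $X$ is the linear topology for which the sets
\[
  V_{\varepsilon,u}=\bigl\{x\in X:\bignorm{\abs{x}\wedge u}<\varepsilon\bigr\},
  \qquad \varepsilon>0,\ u\in X_+,
\]
form a base at zero. Thus, $(x_\alpha)$ \term{un-converges} to $x$ when
$\bignorm{\abs{x_\alpha-x}\wedge u}\to0$ for all $u\in X_+$. This
abstract form of convergence in measure goes back to \cite{Tro04,DOT}.

Kandi\'c, Marabeh, and Troitsky \cite{KMT} studied un-topology
systematically. \emph{Assuming that $X$ is order continuous}, they
proved that it is locally convex iff $X$ is atomic, that $B_X$ is
un-complete iff $X$ is a KB-space, and that $X$ is un-complete iff
$\dim X<\infty$; see Theorems~5.2 and~6.4 and Proposition~6.2 there.
All three statements fail for $C[0,1]$. They also showed that $B_X$ is
un-compact iff it is sequentially un-compact iff $X$ is an atomic
KB-space, and left open whether the first equivalence holds for
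arbitrary sets.

Much of this theory was later carried over to locally solid topologies
\cite{DEM,Tay19,KT}. The closest later results on completeness still
require order continuity. In \cite{KLT}, the un-topology of an order
continuous Banach lattice is shown to extend to a complete topology on
the universal completion. In \cite{Tay19}, an unbounded Hausdorff
Lebesgue topology is shown to be complete iff the lattice is
universally complete. For unbounded \emph{order} convergence,
completeness of the ball was characterized in all Banach lattices by
Taylor \cite{Tay18}. We know of no such result for un-topology.

In this paper we remove order continuity altogether.
Theorem~\ref{convex} characterizes local convexity, and
Theorems~\ref{ball} and~\ref{complete} characterize completeness of
$B_X$ and of $X$. It is natural to guess that $X$ is un-complete only
when it has a strong unit. We prove this for a class that includes all
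order continuous and all separable spaces (Theorem~\ref{tos}), and we
disprove it in general in Section~\ref{sec:examples}, where we also
find all un-complete Orlicz spaces on $[0,1]$.
Section~\ref{sec:compact} answers the question on compactness, as well
as a question from \cite{KMT} on un-compact operators.

Our terminology follows \cite{AB03,MN91}. We use the following facts
from \cite{DOT,KMT} freely. Un-topology is Hausdorff and locally solid,
it agrees with the norm topology on order intervals, and $B_X$ is
un-closed. An increasing un-convergent net converges in norm.
Un-topology equals the norm topology iff $X$ has a strong unit, and it
is metrizable iff $X$ has a quasi-interior point.

For $x,u\ge0$, $\lambda\ge0$, and $n\in\mathbb N$, we have
\begin{align}
  \bigl(\lambda(x-u)^+\bigr)\wedge u&\le x\wedge u,\label{ineq1}\\
  (x-nu)^+\wedge u&\le\tfrac1n x.\label{ineq2}
\end{align}
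These inequalities hold in $\mathbb R$, hence in every vector lattice.
The first one comes from \cite[Lemma~2.1]{KMT}.

\begin{lemma}\label{KP}
  Let $(z_n)$ be a un-null sequence in $X_+$ with $\inf\norm{z_n}>0$.
  There are a subsequence $(z_{n_k})$ and a disjoint sequence $(d_k)$
  such that $0\le d_k\le z_{n_k}$ and $\inf\norm{d_k}>0$.
\end{lemma}

\begin{proof}
  By \cite[Theorem~3.2]{DOT}, there are a subsequence and a disjoint
  sequence $(w_k)$ with $\norm{z_{n_k}-w_k}\to0$. Put
  $d_k=\abs{w_k}\wedge z_{n_k}$ and discard finitely many terms.
\end{proof}

\section{Lattice homomorphisms and local convexity}

Let $H\subseteq X^*$ be the set of all non-zero lattice homomorphisms
from $X$ to $\mathbb R$, with the weak* topology. For a compact set
$K\subseteq H$, put $p_K(x)=\sup_{\varphi\in K}\abs{\varphi(x)}$, where
$p_\varnothing=0$.

\begin{lemma}\label{pK}
  Each seminorm $p_K$ is un-continuous.
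\end{lemma}

\begin{proof}
  By compactness, $K$ is norm bounded by some $C$, and there is
  $u\in X_+$ with $\varphi(u)\ge1$ for all $\varphi\in K$. Then
  $\abs{\varphi(x)}\wedge1\le\varphi(\abs{x}\wedge u)$ for
  $\varphi\in K$, so that
  $p_K(x)\wedge1\le C\bignorm{\abs{x}\wedge u}$.
\end{proof}

Given $\delta>0$ and $u\in X_+$, let $J_{\delta,u}$ be the closed ideal
generated by the vectors $(x-u)^+$, where $x\ge0$ and
$\norm{x}<\delta$. Put
\[
  K_{\delta,u}=\bigl\{\varphi\in H:\varphi(u)=1,\ \norm{\varphi}\le1/\delta\bigr\}.
\]
This set is bounded and weak*-closed in $X^*$, hence compact.

\begin{lemma}\label{quotient}
  If $K=K_{\delta,u}$ then
  $\bigl(\abs{x}-p_K(x)u\bigr)^+\in J_{\delta,u}$ for every $x\in X$.
\end{lemma}

\begin{proof}
  We may assume that $J_{\delta,u}\ne X$. Let
  $Q\colon X\to X/J_{\delta,u}$ be the quotient map. If
  $\norm{x}<\delta$ then $\abs{Qx}\le Qu$. Hence $Qu$ is a strong unit,
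  and Kakutani's Theorem identifies the quotient with a space $C(S)$ so
  that $Qu=1$. For each $s\in S$, the functional $x\mapsto(Qx)(s)$
  belongs to $K$. Therefore, $Q\abs{x}\le p_K(x)Qu$.
\end{proof}

\begin{lemma}\label{disjointify}
  Let $x_1,\dots,x_n\in X_+$ and $\eta>0$. There are disjoint vectors
  $z_i\in[0,x_i]$ such that
  $\norm{z_1+\dots+z_n}>\norm{x_1\vee\dots\vee x_n}-\eta$.
\end{lemma}

\begin{proof}
  We may assume that $d=\bigvee x_i\ne0$. Identify the principal ideal
  $I_d$ with $C(S)$ so that $d=1$. A positive norm-one functional which
  norms $d$ restricts to a Radon measure $\mu$ on $S$ with
  $\mu(S)=\norm{d}$. The closed sets $\{x_i=1\}$ cover $S$. By
  regularity, there are disjoint compact sets $C_i\subseteq\{x_i=1\}$
  with $\sum\mu(C_i)>\norm{d}-\eta$. Take disjoint functions
  $h_i\in C(S)_+$ with $h_i=1$ on $C_i$, and put $z_i=h_i\wedge x_i$.
  Then $\norm{\sum z_i}\ge\int\sum z_i\,d\mu\ge\sum\mu(C_i)$.
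\end{proof}

\begin{theorem}\label{convex}
  For a Banach lattice $X$, the following are equivalent.
  \begin{enumerate}
  \item\label{cv1} Un-topology is locally convex;
  \item\label{cv2} For all $u\in X_+$ and $\varepsilon>0$ there is
    $\delta>0$ such that $\norm{x_1+\dots+x_n}\le\varepsilon$ for every
    finite disjoint family in $[0,u]$ with $\max\norm{x_i}<\delta$;
  \item\label{cv3} For all $u\in X_+$ and $\varepsilon>0$ there is
    $\delta>0$ such that $\norm{x_1\vee\dots\vee x_n}\le\varepsilon$
    for every finite family in $[0,u]$ with $\max\norm{x_i}<\delta$;
  \item\label{cv4} Un-topology is the topology of uniform convergence
    on the compact subsets of $H$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \eqref{cv1}$\Rightarrow$\eqref{cv2} Find a convex set $W$,
  $\gamma>0$, and $v\in X_+$ with
  $V_{\gamma,v}\subseteq W\subseteq V_{\varepsilon/2,u}$. Take $\eta>0$
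  with $\eta\norm{v}\le\varepsilon/2$ and put $\delta=\eta\gamma$. Let
  $x_1,\dots,x_n$ be as in \eqref{cv2} and put $y_i=(x_i/\eta-v)^+$. By
  \eqref{ineq1}, every positive multiple of $y_i$ lies in
  $V_{\gamma,v}$. Hence
  \[
    y:=\eta\sum_{i=1}^ny_i=\frac1n\sum_{i=1}^nn\eta y_i\in W.
  \]
  The vector $\sum x_i=\bigvee x_i$ is dominated by $u$ and by
  $\eta v+y$, hence by $\eta v+y\wedge u$. So its norm is at most
  $\varepsilon$.

  \eqref{cv2}$\Rightarrow$\eqref{cv3} follows from
  Lemma~\ref{disjointify}, with the same $\delta$.

  \eqref{cv3}$\Rightarrow$\eqref{cv4} Fix $u$ and $\varepsilon$, take
  $\delta$ from \eqref{cv3}, and put $K=K_{\delta,u}$. Suppose that
  $0\le y\le\lambda\bigvee_{i=1}^n(x_i-u)^+$, where $\lambda>0$,
  $x_i\ge0$, and $\norm{x_i}<\delta$. By \eqref{ineq1},
  $y\wedge u\le\bigvee(x_i\wedge u)$, so that
  $\norm{y\wedge u}\le\varepsilon$. Such vectors $y$ are dense in the
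  positive cone of $J_{\delta,u}$, so the estimate holds on that cone.
  Lemma~\ref{quotient} now gives
  \[
    \bignorm{\abs{x}\wedge u}\le\varepsilon+p_K(x)\norm{u}
    \qquad(x\in X).
  \]
  Together with Lemma~\ref{pK}, this shows that the seminorms $p_K$
  generate un-topology.

  \eqref{cv4}$\Rightarrow$\eqref{cv1} is clear.
\end{proof}

By \eqref{cv2}, local convexity of un-topology passes to closed
sublattices and holds in every AM-space. For $C_0(\Omega)$, condition
\eqref{cv4} is \cite[Example~20]{Tro04}. If $X$ is order continuous then
the members of $H$ are multiples of the coordinate functionals of
atoms, so \eqref{cv4} forces $X$ to be atomic, as in
\cite[Theorem~5.2]{KMT}. In general, atoms do not decide the matter.

\begin{example}\label{blocks}
  In $\bigl(\bigoplus_n\ell_1^n\bigr)_{\ell_\infty}$, let $u$ be the
  vector whose $n$-th block is $(\frac1n,\dots,\frac1n)$. The closed
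  sublattice $X=\bigl(\bigoplus_n\ell_1^n\bigr)_{c_0}+\mathbb Ru$ is
  separable and atomic. The $n$-th block of $u$ has norm one and is a
  sum of $n$ disjoint vectors of norm $\frac1n$. So the un-topology of
  $X$ is not locally convex.
\end{example}

\subsection*{Un-continuous functionals}
The same method describes the dual of un-topology, which was found for
atomic and for non-atomic order continuous spaces in
\cite[Corollary~5.4]{KMT}.

\begin{proposition}
  A functional $f\in X^*$ is un-continuous iff there is a finite signed
  Radon measure $\mu$ on a compact set $K\subseteq H$ such that
  $f(x)=\int_K\varphi(x)\,d\mu(\varphi)$ for all $x\in X$.
\end{proposition}

\begin{proof}
  Sufficiency follows from Lemma~\ref{pK}. Suppose that $f$ is bounded
  on $V_{\delta,u}$. If $x\ge0$ and $\norm{x}<\delta$ then, by
  \eqref{ineq1}, $V_{\delta,u}$ contains the ideal generated by
  $(x-u)^+$, so $f$ vanishes on this ideal. Hence $f$ vanishes on
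  $J_{\delta,u}$. Lemma~\ref{quotient} yields
  $\abs{f(x)}\le\norm{f}\norm{u}\,p_K(x)$ for $K=K_{\delta,u}$. Now
  apply the Hahn--Banach and Riesz Representation Theorems.
\end{proof}

\section{The un-completion}

Let $\Xh$ be the completion of $X$ in un-topology. By
\cite[Theorem~2.40]{AB03}, it is a Hausdorff locally solid vector
lattice containing $X$ as a sublattice, and $\Xh_+$ is the closure of
$X_+$.

Fix $u\in X_+$. The interval $[0,u]$ of $X$ is norm complete, hence
un-complete, hence closed in $\Xh$. It follows that $y\mapsto y\wedge u$
maps $\Xh_+$ continuously into $(X,\norm{\cdot})$. In particular, $X$ is
an ideal in $\Xh$. The functions $y\mapsto\bignorm{\abs{y}\wedge u}$
generate the topology of $\Xh$, because they are the continuous
extensions of the pseudonorms generating un-topology.

If $y\in\Xh_+$ and $0\le x\le u$ in $X$ then
\begin{equation}\label{approx}
  0\le y-y\wedge u\le\abs{y-x}.
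\end{equation}
Therefore, the increasing net $(y\wedge u)_{u\in X_+}$ converges to $y$
in $\Xh$. In particular, $y\in X$ iff this net is norm Cauchy.

We extend the norm to $\Xh$ and single out the vectors of finite norm:
\[
  \norm{y}=\sup_{u\in X_+}\bignorm{\abs{y}\wedge u},\qquad
  X^b=\bigl\{y\in\Xh:\norm{y}<\infty\bigr\}.
\]
The space $X^b$ is a lattice analogue of the multiplier algebra of a
C*-algebra. It should also be compared with the Lorentz completion of a
weakly Fatou normed lattice in \cite{Bil}.

\begin{lemma}\label{Xb}
  $X^b$ is a Banach lattice containing $X$ as an order dense closed
  ideal, and $B_{X^b}$ is complete in the un-topology of $X^b$.
  Moreover, $B_X$ is un-complete iff $X=X^b$.
\end{lemma}

\begin{proof}
  The extended norm is monotone in $\abs{y}$, subadditive, and
  homogeneous, and it vanishes only at zero. So $X^b$ is a normed
  lattice in which $X$ is an order dense closed ideal. The extended
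  norm is also lower semicontinuous on $\Xh$, so $B_{X^b}$ is closed in
  $\Xh$. Every $y\in B_{X^b}$ is the limit in $\Xh$ of the vectors
  $y^+\wedge u-y^-\wedge u\in B_X$. Hence $B_{X^b}$ is the closure of
  $B_X$ in $\Xh$, which gives the last assertion.

  Let $(y_\alpha)$ be a net in $B_{X^b}$ which is Cauchy in the
  un-topology of $X^b$. It is Cauchy in $\Xh$, so it converges there to
  some $y\in B_{X^b}$. For $v\in X^b_+$, lower semicontinuity gives
  \[
    \bignorm{\abs{y_\alpha-y}\wedge v}
    \le\liminf_\beta\bignorm{\abs{y_\alpha-y_\beta}\wedge v},
  \]
  and the right side tends to zero. The same argument with $v$ omitted
  shows that $X^b$ is norm complete.
\end{proof}

\begin{lemma}\label{glue}
  Let $(x_u)_{u\in X_+}$ be a norm bounded net in $X_+$ such that
  $x_v\wedge u=x_u$ whenever $u\le v$. There is $y\in X^b_+$ with
  $y\wedge u=x_u$ for all $u\in X_+$.
\end{lemma}

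\begin{proof}
  Fix $u\in X_+$ and $n\in\mathbb N$. Let $v,w\ge nu$ and put
  $t=v\vee w$. Both $x_v$ and $x_w$ lie between $x_t\wedge nu$ and
  $x_t$. By \eqref{ineq2},
  \[
    \abs{x_v-x_w}\wedge u\le(x_t-nu)^+\wedge u\le\tfrac1nx_t.
  \]
  So the net is un-Cauchy. Its limit $y$ in $\Xh$ lies in $X^b_+$, and
  $y\wedge u=\lim_vx_v\wedge u=x_u$.
\end{proof}

\section{Un-completeness}

\begin{theorem}\label{ball}
  For a Banach lattice $X$, the following are equivalent.
  \begin{enumerate}
  \item\label{b1} $B_X$ is un-complete;
  \item\label{b2} $X$ is a projection band in every Banach lattice
    which contains it as a closed ideal;
  \item\label{b3} If $z\ge0$ belongs to the band generated by $X$ in
    $X^{**}$ and $z\wedge u\in X$ for all $u\in X_+$, then $z\in X$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma~\ref{Xb}, \eqref{b1} means that $X=X^b$.

  \eqref{b1}$\Rightarrow$\eqref{b2} Let $X$ be a closed ideal in $Y$
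  and $z\in Y_+$. Lemma~\ref{glue} gives $y\in X_+$ with
  $y\wedge u=z\wedge u$ for all $u\in X_+$. Then $y$ is the greatest
  element of $X\cap[0,z]$. For $u\in X_+$, the vector
  $y+(z-y)\wedge u$ lies in this set, so $(z-y)\wedge u=0$. Thus,
  $Y=X\oplus X^d$.

  \eqref{b2}$\Rightarrow$\eqref{b1} holds because $X$ is an order dense
  closed ideal in $X^b$.

  \eqref{b1}$\Rightarrow$\eqref{b3} Again, there is $y\in X_+$ with
  $y\wedge u=z\wedge u$ for all $u\in X_+$. As $z$ is in the band
  generated by $X$, we have $z=\sup_uz\wedge u=y$.

  \eqref{b3}$\Rightarrow$\eqref{b1} Let $y\in X^b_+$. The increasing
  norm bounded net $(y\wedge u)$ has a supremum $z$ in $X^{**}$, and $z$
  lies in the band generated by $X$. For $v\in X_+$ we have
  $z\wedge v=\sup_uy\wedge u\wedge v=y\wedge v\in X$. Hence $z\in X$,
  and $y=\lim_vy\wedge v=z$.
\end{proof}

An order continuous $X$ is an ideal in $X^{**}$. In that case
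\eqref{b3} says that $X$ is a band in $X^{**}$, that is, a KB-space, and
we recover \cite[Theorem~6.4]{KMT}. A different link between projection
bands and un-convergence appears in \cite[Section~11]{BCTW}.

Recall that $X$ is \term{monotonically complete} if every increasing
norm bounded net in $X_+$ has a supremum; dual Banach lattices are
examples. It is \term{weakly Fatou} if there is $C$ such that
$0\le x_\alpha\uparrow x$ implies $\norm{x}\le C\sup\norm{x_\alpha}$.

\begin{corollary}\label{levi}
  If $X$ is monotonically complete then $B_X$ is un-complete. The
  converse holds when $X$ is order complete and weakly Fatou.
\end{corollary}

\begin{proof}
  For the first claim, repeat the proof of
  \eqref{b3}$\Rightarrow$\eqref{b1}, taking the supremum in $X$. For the
  second, let $(z_\alpha)$ be an increasing norm bounded net in $X_+$.
  Lemma~\ref{glue} applies to $x_u=\sup_\alpha z_\alpha\wedge u$ and
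  yields $y\in X^b=X$. Taking $u=z_\alpha$, we get $z_\alpha\le y$. So
  $\sup z_\alpha$ exists.
\end{proof}

We call a sequence $(x_n)$ in $X_+$ \term{locally summable} if its
partial sums are un-Cauchy. For a disjoint sequence, this means that
$\sum_nx_n\wedge u$ converges in norm for every $u\in X_+$. By a
\term{$c_0$-sequence} we mean a disjoint sequence in $X_+$ with
$\inf\norm{x_n}>0$ and norm bounded partial sums, that is, the basis of
a lattice copy of $c_0$.

\begin{theorem}\label{complete}
  Let $X$ be a Banach lattice.
  \begin{enumerate}
  \item\label{c1} $B_X$ is sequentially un-complete iff no
    $c_0$-sequence is locally summable.
  \item\label{c2} $X$ is sequentially un-complete iff for every
    normalized disjoint sequence $(x_n)$ in $X_+$ there is $u\in X_+$
    such that $\sum_nx_n\wedge u$ diverges.
  \item\label{c3} $X$ is un-complete iff $B_X$ is un-complete and $X$
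    satisfies the condition in \eqref{c2}.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $(x_n)$ is locally summable and $\inf\norm{x_n}>0$, then its
  partial sums are un-Cauchy. They are not un-convergent, since they
  increase and do not converge in norm. Also, $B_X$ is un-closed. This
  proves the forward implications.

  For the converses, note the following consequence of Lemma~\ref{KP}.
  If $(z_n)$ is locally summable and $\inf\norm{z_n}>0$, then $X_+$
  contains a normalized disjoint locally summable sequence. If the
  partial sums of $(z_n)$ are bounded, it may be chosen to be a
  $c_0$-sequence.

  Let $(x_n)$ be a un-Cauchy sequence whose limit $y\in\Xh$ is not in
  $X$. Passing to the positive or the negative parts, we may assume that
  $x_n\ge0$. Put $u_n=x_1+\dots+x_n$. By \eqref{approx},
  $y\wedge u_n\to y$ in $\Xh$, so this increasing sequence is not norm
  Cauchy. After passing to a subsequence of $(u_n)$, the vectors
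  $z_n=y\wedge u_{n+1}-y\wedge u_n$ satisfy $\inf\norm{z_n}>0$. They are
  locally summable, and their partial sums are dominated by $y$. If
  $(x_n)$ is in $B_X$ then $\norm{y}\le1$. This proves \eqref{c1} and
  \eqref{c2}.

  Finally, suppose that $X=X^b\ne\Xh$. Take $y\in\Xh_+$ with
  $\norm{y}=\infty$. There are normalized $z_n\in X_+$ with
  $z_n\le2^{-n}y$. As $\sum_{k=n}^mz_k\le2^{1-n}y$ and $2^{1-n}y\to0$ in
  $\Xh$, the sequence $(z_n)$ is locally summable. This proves
  \eqref{c3}.
\end{proof}

\subsection*{When do sequences suffice?}
They do not always suffice. Let $X$ be the space of bounded countably
supported functions on an uncountable set $\Omega$. Un-null sequences
in $X$ are norm null by \cite[Example~3.4]{KMT}, so $X$ is sequentially
un-complete. But $X$ is a closed ideal in $\ell_\infty(\Omega)$ and not
a band, so $B_X$ is not un-complete.

A \term{topological orthogonal system} is a disjoint family of non-zero
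positive vectors which generates a norm dense ideal
\cite[Definition~III.5.1]{Sch74}. Such a system exists if $X$ is order
continuous. It also exists if $X$ has a quasi-interior point, in
particular if $X$ is separable.

\begin{theorem}\label{tos}
  Suppose that $X$ has a topological orthogonal system.
  \begin{enumerate}
  \item\label{t1} $B_X$ is un-complete iff it is sequentially
    un-complete iff no $c_0$-sequence is un-null.
  \item\label{t2} $X$ is un-complete iff it has a strong unit.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $(e_\gamma)$ be the system and $I$ the ideal it generates. For any
  net $(x_\alpha)$, the vectors $u$ with
  $\bignorm{\abs{x_\alpha}\wedge\abs{u}}\to0$ form a closed ideal. So
  un-convergence may be tested on the vectors $e_\gamma$.

  \eqref{t1} Let $(x_n)$ be a un-null $c_0$-sequence. Since $I$ is
  dense, there are indices $\gamma_1,\gamma_2,\dots$ such that all
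  $x_n$ are disjoint from every other $e_\gamma$. Choose a subsequence
  with $\norm{x_{n_k}\wedge e_{\gamma_j}}\le2^{-k}$ for $j\le k$. It is
  locally summable, so $B_X$ is not sequentially un-complete.

  Now suppose that $B_X$ is not un-complete, and take
  $y\in X^b_+\setminus X$. The net $(y\wedge u)_{u\in I_+}$ is not norm
  Cauchy. Indeed, its limit $x\in X$ would satisfy $x\wedge u=y\wedge u$
  for $u\in I_+$, hence for all $u\in X_+$, forcing $y=x$. So we can
  find $\varepsilon>0$ and $u_1\le u_2\le\dots$ in $I_+$ such that
  $z_n=y\wedge u_{n+1}-y\wedge u_n$ has norm at least $\varepsilon$. By
  enlarging $u_{n+1}$ at each step, we arrange that
  $u_{n+1}\ge(n+1)e_\gamma$ for each of the finitely many $\gamma$ with
  $e_\gamma\wedge u_n\ne0$.

  Fix $\gamma$. Either $z_n\wedge e_\gamma=0$ for all $n$, or
  $u_n\ge ne_\gamma$ for all large $n$. In the latter case,
  \eqref{ineq2} gives
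  $z_n\wedge e_\gamma\le(y-ne_\gamma)^+\wedge e_\gamma\le\frac1ny$ for
  large $n$. Hence $(z_n)$ is un-null. Its partial sums are dominated by
  $y$, so Lemma~\ref{KP} produces a un-null $c_0$-sequence.

  \eqref{t2} If $X$ has a strong unit then un-topology is the norm
  topology. Conversely, let $X$ be un-complete. Every sequence of
  distinct vectors $e_\gamma/\norm{e_\gamma}$ is locally summable, so the
  system is finite by Theorem~\ref{complete}. Its sum is a
  quasi-interior point, so un-topology is complete and metrizable. By
  the Open Mapping Theorem it equals the norm topology. Hence $X$ has a
  strong unit.
\end{proof}

\section{Un-complete spaces without strong units}\label{sec:examples}

By Corollary~\ref{levi}, a monotonically complete Banach lattice is
un-complete iff it satisfies the condition in
Theorem~\ref{complete}\eqref{c2}. The spaces in the next two examples
and in Theorem~\ref{orlicz} are monotonically complete. None of them has
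a strong unit, because their unit balls are not order bounded. We write
$\mu$ for Lebesgue measure.

\begin{example}
  \emph{The space $\bigl(\bigoplus_n\ell_1^n\bigr)_{\ell_\infty}$ is
  un-complete.} Let $(x_k)$ be normalized, disjoint, and positive. Choose
  $n_k$ so that the $n_k$-th block of $x_k$ has norm greater than
  $\frac12$. By disjointness, each value of $n_k$ occurs only finitely
  often. Passing to a subsequence, we may assume that the $n_k$ are
  distinct. Let $u$ agree with $x_k$ on the $n_k$-th block for every $k$
  and vanish elsewhere. Then $\norm{x_k\wedge u}>\frac12$ for all $k$.
\end{example}

\begin{example}
  \emph{The space $L_{p,\infty}[0,1]$ is un-complete for $1<p<\infty$.}
  Its norm is equivalent to $\sup_{t>0}t\,\mu\{\abs{x}>t\}^{1/p}$. So,
  given a normalized disjoint positive sequence $(x_k)$, there are $c>0$
  and disjoint sets $A_k$ of positive measure with
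  $x_k\ge g_k:=c\,\mu(A_k)^{-1/p}\chi_{A_k}$. Passing to a subsequence,
  we may assume that $\mu(A_{k+1})\le\frac12\mu(A_k)$. The pointwise sum
  $u=\sum g_k$ satisfies $\mu\{u>t\}\le2(c/t)^p$, so
  $u\in L_{p,\infty}$. Since $x_k\wedge u\ge g_k$, the sequence
  $(x_k\wedge u)$ is not norm null.
\end{example}

Let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex and vanish exactly at
zero. Put $\rho(x)=\int_0^1\Phi(\abs{x})\,d\mu$, and equip the Orlicz
space $L_\Phi[0,1]$ with the norm
$\norm{x}=\inf\{\lambda>0:\rho(x/\lambda)\le1\}$.

\begin{theorem}\label{orlicz}
  $L_\Phi[0,1]$ is un-complete iff for every $M>0$ there is $L>1$ such
  that, for all sufficiently large $t$, some $s\in[t,Lt]$ satisfies
  $\Phi(2s)\ge M\Phi(s)$.
\end{theorem}

\begin{proof}
  Assume the condition. Let $(x_k)$ be normalized, disjoint, and
  positive, and put $y_m=\sum_{k>m}x_k$ pointwise. If $y_0\in L_\Phi$
  then $\sum x_k\wedge y_0$ diverges. So we may assume that
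  $\rho(\lambda y_m)=\infty$ for all $m$ and all $\lambda>0$.

  \emph{Claim}: for all $m$ and $j$ there are $m'>m$ and
  $0\le g\le\sum_{k=m+1}^{m'}x_k$ with $\rho(g)=2^{-j}$ and
  $\rho(2g)\ge1$. Indeed, take $L$ for $M=2^j$. For all $i$ from some
  $i_0$ on, choose $s_i\in[L^{i-1},L^i]$ with
  $\Phi(2s_i)\ge2^j\Phi(s_i)$. Let $h=s_i$ on
  $\{L^i\le y_m<L^{i+1}\}$ for $i\ge i_0$, and $h=0$ elsewhere. Then
  $h\le y_m$ and $\Phi(2h)\ge2^j\Phi(h)$. Also, $h\ge y_m/L^2$ on
  $\{y_m\ge L^{i_0}\}$, so $\rho(h)=\infty$. Since $\mu$ is non-atomic,
  there are $m'$ and a subset $E$ of the support of
  $\sum_{k=m+1}^{m'}x_k$ with $\rho(h\chi_E)=2^{-j}$. Take $g=h\chi_E$.

  Apply the claim for $j=1,2,\dots$ to get functions $g_j$ dominated by
  successive blocks of $\sum x_k$. Their pointwise sum $u$ satisfies
  $\rho(u)=1$, so $u\in L_\Phi$. The $j$-th block of $\sum x_k\wedge u$
  equals $g_j$, and $\norm{g_j}\ge\frac12$. So the series diverges.

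  Now suppose that the condition fails for some $M$. Taking $L=8^n$, we
  find $t_n$ such that $\Phi(t_n)\ge2^n$ and $\Phi(2s)\le M\Phi(s)$ on
  $[4^{-n}t_n,2^nt_n]$. Choose disjoint sets $A_n$ with
  $\mu(A_n)=1/\Phi(t_n)$. The vectors $x_n=t_n\chi_{A_n}$ are
  normalized.

  Let $0\le u\in L_\Phi$, and take $j\in\mathbb N$ with
  $\rho(2^{-j}u)<\infty$. Put $v_n=x_n\wedge u$. Fix $i\in\mathbb N$ and
  let $n\ge i\vee j$. Where $v_n\le2^{-n}t_n$, convexity gives
  $\Phi(2^iv_n)\le2^{i-n}\Phi(t_n)$. At the other points, $2^{-j}v_n$
  and $2^iv_n$ both lie in $[4^{-n}t_n,2^nt_n]$, so
  $\Phi(2^iv_n)\le M^{i+j}\Phi(2^{-j}u)$. Hence
  \[
    \rho(2^iv_n)\le2^{i-n}+M^{i+j}\int_{A_n}\Phi(2^{-j}u)\,d\mu.
  \]
  The right side is summable in $n$. By disjointness,
  $\norm{\sum_{k=n}^mv_k}\le2^{-i}$ for all large $n$ and all $m\ge n$.
  Thus, $(x_n)$ is locally summable, and $L_\Phi$ is not un-complete.
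\end{proof}

For example, $L_\Phi[0,1]$ is un-complete for $\Phi(t)=e^t-1$.

KB-spaces are exactly the Banach lattices without a lattice copy of
$c_0$. The next theorem shows that there can be no criterion by
forbidden sublattices for un-completeness of a general Banach lattice or
of its ball.

\begin{theorem}
  Every Banach lattice is lattice isometric to a closed sublattice of a
  un-complete Banach lattice.
\end{theorem}

\begin{proof}
  Embed $X$ by constant sequences into $Z=\ell_\infty(X)/c_0(X)$, whose
  norm is $\limsup_n\norm{x_n}$, and put $Y=Z^b$. By Lemma~\ref{Xb},
  $B_Y$ is un-complete. By Theorem~\ref{complete}, it suffices to show
  that no normalized sequence $(y_k)$ in $Y_+$ is un-null.

  Choose $z_k\in Z$ with $0\le z_k\le y_k$ and $\norm{z_k}>\frac12$.
  Represent $z_k$ by a sequence $(z_{k,n})_n$ in $X_+$ bounded by $2$.
  There are pairwise disjoint infinite sets $N_k\subseteq\mathbb N$ such
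  that $\norm{z_{k,n}}>\frac12$ for $n\in N_k$. Let $u\in Z_+$ be
  represented by the sequence which equals $z_{k,n}$ at each $n\in N_k$
  and vanishes off $\bigcup N_k$. Then
  $\norm{y_k\wedge u}\ge\norm{z_k\wedge u}\ge\frac12$ for all $k$.
\end{proof}

\section{Un-compact sets}\label{sec:compact}

An \term{Eberlein compactum} is a space homeomorphic to a weakly compact
subset of a Banach space. We need several classical facts; see
\cite{Ark92}. If $Z$ is compact, then every compact subset of $C_p(Z)$,
the space $C(Z)$ with the pointwise topology, is an Eberlein compactum.
The class of Eberlein compacta is stable under closed subsets and
countable products. An Eberlein compactum is sequentially compact, and
each point in the closure of one of its subsets is the limit of a
sequence from that subset. Finally, every Eberlein compactum is
homeomorphic to a weakly compact subset of some $c_0(\Gamma)$
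\cite{AL68}.

\begin{theorem}\label{eberlein}
  Up to homeomorphism, the un-compact subsets of Banach lattices are
  exactly the Eberlein compacta.
\end{theorem}

\begin{proof}
  Un-topology on $c_0(\Gamma)$ is the coordinate-wise topology by
  \cite[Corollary~4.14]{KMT}, so it agrees with the weak topology on
  bounded sets. Thus, every Eberlein compactum occurs.

  Let $K\subseteq X$ be un-compact. The map $x\mapsto(x^+,x^-)$ embeds
  $K$ into a product of two un-compact subsets of $X_+$, so we may assume
  that $K\subseteq X_+$. For rational $r>1$ and $m\in\mathbb N$, the set
  \[
    Z_{r,m}=\bigl\{m(x-rx')^+:x,x'\in K\bigr\}
  \]
  is un-compact. The function $(x,z)\mapsto\norm{x\wedge z}$ is
  separately un-continuous on $X_+\times X_+$. Hence the formula
  $(T_{r,m}x)(z)=\norm{x\wedge z}$ defines a continuous map
  $T_{r,m}\colon K\to C_p(Z_{r,m})$, whose range is an Eberlein
  compactum. It suffices to show that these countably many maps separate
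  the points of $K$.

  Let $x,x'\in K$ with $x\not\le x'$. Choose a rational $r>1$ such that
  $z=(x-rx')^+\ne0$. Put $c=\sup_{\lambda>0}\norm{x\wedge\lambda z}$;
  then $0<\norm{z}\le c\le\norm{x}$. The inequality
  $x'\wedge mz\le\frac1r(x\wedge rmz)$ holds for real numbers, hence in
  $X$. So $\norm{x'\wedge mz}\le c/r$ for all $m$, while
  $\norm{x\wedge mz}\to c$. Therefore, $T_{r,m}x\ne T_{r,m}x'$ for large
  $m$.
\end{proof}

We can now prove an Eberlein--\v Smulian theorem for un-topology.
Special cases were obtained in \cite[Propositions~7.4 and~7.7]{KMT},
assuming order continuity or a quasi-interior point.

\begin{theorem}\label{ES}
  For a subset $A$ of a Banach lattice $X$, the following are
  equivalent.
  \begin{enumerate}
  \item\label{e1} $A$ is relatively un-compact;
  \item\label{e2} Every sequence in $A$ has a subsequence which
    un-converges in $X$;
  \item\label{e3} Every sequence in $A$ has a un-cluster point in $X$.
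  \end{enumerate}
  Moreover, $A$ is un-compact iff it is sequentially un-compact.
\end{theorem}

\begin{proof}
  \eqref{e1}$\Rightarrow$\eqref{e2} follows from
  Theorem~\ref{eberlein}, and \eqref{e2}$\Rightarrow$\eqref{e3} is clear.

  \eqref{e3}$\Rightarrow$\eqref{e1} Condition \eqref{e3} implies that $A$
  is totally bounded in un-topology, so its closure in $\Xh$ is compact.
  We show that every point $y$ of this closure lies in $X$. The sets
  $\{x^+:x\in A\}$ and $\{x^-:x\in A\}$ also satisfy \eqref{e3}, so we
  may assume that $A\subseteq X_+$.

  Suppose that $y\notin X$. Then there is $\varepsilon>0$ such that for
  every $u\in X_+$ we have $\norm{y\wedge v-y\wedge u}>\varepsilon$ for
  all sufficiently large $v\in X_+$. Starting from $u_1=0$, choose
  inductively $x_k\in A$ and $u_{k+1}\ge u_k+x_k$ so that
  \[
    \norm{x_k\wedge u_k-y\wedge u_k}<\tfrac1k
    \quad\text{and}\quad
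    \norm{y\wedge u_{k+1}-y\wedge u_k}>\varepsilon.
  \]
  Let $x\in X_+$ be a un-cluster point of $(x_k)$. For each $j$, the
  sequence $(x_k\wedge u_j)_k$ converges in norm to $y\wedge u_j$ and has
  $x\wedge u_j$ as a cluster point. Hence $x\wedge u_j=y\wedge u_j$. On
  the other hand, $x$ is a norm cluster point of $(x\wedge x_k)$, and
  $x\wedge x_k\le x\wedge u_{k+1}\le x$. So the increasing sequence
  $(x\wedge u_k)$ converges in norm, contrary to the choice of $(u_k)$.

  A un-compact set is sequentially un-compact by
  Theorem~\ref{eberlein}. Conversely, let $A$ be sequentially
  un-compact. Its un-closure is un-compact, hence an Eberlein compactum.
  So every point of the closure is the un-limit of a sequence in $A$, and
  therefore belongs to $A$.
\end{proof}

An operator $T\in L(E,X)$ from a Banach space $E$ is \term{(sequentially)
un-compact} if $TB_E$ is relatively (sequentially) un-compact. The
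sequentially un-compact operators form a closed subspace of $L(E,X)$ by
\cite[Proposition~9.2]{KMT}. The same question for un-compact operators
was left open there, and Theorem~\ref{ES} answers it.

\begin{corollary}
  An operator is un-compact iff it is sequentially un-compact. In
  particular, the un-compact operators form a closed subspace of
  $L(E,X)$.
\end{corollary}

\end{document}
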